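\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\tc}{\nu_{\mathrm{tc}}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Connected Matchings and Ramsey Numbers of Tight Cycles]
{Connected Monochromatic Matchings and Multicolour Ramsey Numbers of Tight Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Alon--Frankl--Lov\'asz theorem, every $r$-edge-colouring of
$K_n^{(t)}$ has a monochromatic matching of size about $n/(t+r-1)$. To find
long tight paths and cycles one needs a matching that lies in a single tight
component, and for two colours this requirement is known to cost nothing
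asymptotically. We solve the connected problem asymptotically whenever $r$
is large compared with $\log^2t$. The answer is $(1+o(1))n/(rt)$, so the sum
in the denominator becomes a product. As a consequence, the $r$-colour Ramsey
number of the $t$-uniform tight path on $\ell$ vertices satisfies
\[
\bigl(r-\min\{2t^2,\,9\sqrt r\log_2t\}-o(1)\bigr)\ell
\le R_r(P^{(t)}_\ell)\le(r+o(1))\ell ,
\]
and the same holds for tight cycles of length divisible by $t$. The bound
given by the most frequent colour is therefore asymptotically optimal, even
for uniformities as large as $2^{o(\sqrt r)}$.

We also show that, for fixed $\lambda$, the lattice $\mathbb Z^d$ can be
coloured with polylogarithmically many colours in $d$ so that monochromatic
walks with steps of $\ell_1$-length at most $\lambda$ have bounded diameter.
This gives a negative answer to a question of Dranishnikov and Sapir.
\end{abstract}

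\maketitle

\section{Introduction}

Determining the Ramsey numbers of paths and cycles is one of the oldest
problems in the Ramsey theory of sparse structures. Since the work of
{\L}uczak~\cite{Luczak}, the standard approach has been to look for a large
monochromatic matching inside one monochromatic component. If the component
is ignored, the matching problem has a complete solution, due to Alon, Frankl
and Lov\'asz~\cite{AFL}.

\begin{theorem}[Alon, Frankl and Lov\'asz]\label{thm:AFL}
For $r,t\ge2$, every $r$-edge-colouring of $K_n^{(t)}$ has a monochromatic
matching of size $\lfloor(n+r-1)/(t+r-1)\rfloor$, and no larger size can be
guaranteed.
\end{theorem}

This bound has turned out to be very stable. Defect, random, robust and
stability versions were obtained in~\cite{GGMS,LTWY,KM,KLY}. Liu, Turevskii,
Wang and Yan~\cite{LTWY} explained the denominator $t+r-1$ by reducing the
problem to \emph{$r$-strip colourings}. In an $s$-strip colouring the vertex
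set has $s$ parts, and the colour of an edge is determined by the number of
its vertices in each part.

We study the connected form of Theorem~\ref{thm:AFL}. Two edges of a
$t$-graph are \emph{adjacent} if they share $t-1$ vertices, and the components
of this adjacency relation are the \emph{tight components}. Let $\tc(n,r,t)$
be the largest integer $\nu$ such that, in every $r$-edge-colouring of
$K_n^{(t)}$, some tight component of some colour class contains $\nu$
disjoint edges. For two colours and fixed $t$, a theorem of
Pfenninger~\cite{Pfenninger} implies that $\tc(n,2,t)=(1+o(1))n/(t+1)$, in
agreement with Theorem~\ref{thm:AFL}.

Our main result determines $\tc$ asymptotically once $r$ is large compared
with $\log^2t$. Throughout the paper we write
\[
q(r,t):=\Bigl\lceil r-\min\bigl\{2t^2,\ 9\sqrt r\log_2t\bigr\}\Bigr\rceil .
\]

\begin{theorem}[Connected AFL theorem]\label{thm:main}
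Let $r,t\ge2$ and $n\ge t$, and suppose that $q=q(r,t)\ge1$. Then
\[
\left\lceil\frac{n-t+1}{rt}\right\rceil
\le\tc(n,r,t)\le
\left\lceil\frac{n}{qt}\right\rceil .
\]
In particular, $\tc(n,r,t)=(1+o(1))\,n/(rt)$ whenever $r/\log^2t\to\infty$
and $n/(rt)\to\infty$.
\end{theorem}

In this range, connectivity costs a factor of order $\min\{r,t\}$. The
lower bound is a short consequence of an inequality of Frankl~\cite{Frankl}.
Our contribution is the upper bound, which follows from a structural
statement. Call an edge-colouring \emph{anchored} to a vertex partition if,
for every monochromatic tight component, some part meets all edges of that
component.

\begin{theorem}[Anchored colourings]\label{thm:anchored}
Let $r,t\ge2$ and $q=q(r,t)\ge1$. For every partition of $V(K_n^{(t)})$ into
at most $qt$ parts, there is an $r$-edge-colouring of $K_n^{(t)}$ anchored to
it.
\end{theorem}

Colouring each edge by the first part that it meets handles $r$ parts.
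Theorem~\ref{thm:anchored} handles almost $t$ times as many. By the lower
bound in Theorem~\ref{thm:main}, the number $qt$ cannot be replaced by $rt+1$.

\subsection{Tight paths and cycles}

The \emph{tight path} $P^{(t)}_\ell$ has $\ell$ linearly ordered vertices,
and its edges are the sets of $t$ consecutive vertices. The \emph{tight cycle}
$C^{(t)}_\ell$ is defined in the same way from a cyclic order. Let $R_r(H)$
be the least $n$ such that every $r$-edge-colouring of $K_n^{(t)}$ contains a
monochromatic copy of $H$.

For graphs, the Ramsey numbers of long paths are known exactly for two
colours~\cite{GG} and three colours~\cite{GRSS}. For $r\ge4$ they lie between
$(r-1+o(1))\ell$ and $(r-\frac12+o(1))\ell$; see~\cite{SYXL,KS}. For
hypergraphs and two colours,
\[
R_2(P^{(t)}_\ell)=\Bigl(1+\frac1t+o(1)\Bigr)\ell ,
\]
and the same holds for $C^{(t)}_\ell$ when $t\mid\ell$. This was proved by
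Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS} for
$t=3$, by Lo and Pfenninger~\cite{LP} for $t=4$, and by
Pfenninger~\cite{Pfenninger} for all $t$. For general $r$ and $t$, the
earlier bounds known to us are
\begin{equation}\label{eq:old}
\Bigl(1+\frac{r-1}t-o(1)\Bigr)\ell\le R_r(P^{(t)}_\ell)\le(r+o(1))\ell .
\end{equation}
The lower bound comes from Theorem~\ref{thm:AFL}. The upper bound comes from
the hypergraph Erd\H{o}s--Gallai theorem of Allen, B\"ottcher, Cooley and
Mycroft~\cite{ABCM}, applied to the most frequent colour. The lower bound is
the truth for two colours. We show that the upper bound is asymptotically the
truth as soon as $r/\log^2t\to\infty$.

\begin{theorem}\label{thm:paths}
Fix $r\ge2$ and $t\ge3$. As $\ell\to\infty$,
\[
\bigl(q(r,t)-o(1)\bigr)\ell\le R_r(P^{(t)}_\ell)\le(r+o(1))\ell .
\]
The same bounds hold for $R_r(C^{(t)}_\ell)$ when $t\mid\ell$.
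\end{theorem}

For each fixed uniformity, this determines the coefficient of $\ell$ up to an
additive constant independent of $r$. Together with~\eqref{eq:old}, it
determines the coefficient up to a factor $O(\log^2t)$ for all $r$ and $t$.

When $r$ is fixed and $t$ is very large, Theorem~\ref{thm:paths} gives no new
lower bound. The next result shows that the matching bound
in~\eqref{eq:old} fails there too.

\begin{theorem}\label{thm:fixed-r}
Fix $r\ge1600$ and $t\ge2$, and let
$u=\min\{t,\lfloor2^{\sqrt r/40}\rfloor\}$. As $\ell\to\infty$,
\[
R_r(P^{(t)}_\ell)\ge\Bigl(1+\frac{3ru}{4t}-o(1)\Bigr)\ell .
\]
\end{theorem}

It follows that the $r$-strip reduction of~\cite{LTWY} has no analogue for
tight paths. For large $r$ and $t$, an asymptotically optimal strip colouring
needs $2^{\Omega(\sqrt r)}$ parts; see Section~\ref{sec:fixed-r}.

\subsection{Bounded clusters in the lattice}

A strip colouring is a colouring of integer vectors, and adjacent edges
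correspond to vectors at $\ell_1$-distance at most two. This connects our
problem with the following one. In a colouring of $\mathbb Z^d$, join two
points if they have the same colour and $\ell_1$-distance at most $\lambda$.
Let $\chi_\lambda(d)$ be the least number of colours for which the components
of this graph can have uniformly bounded diameter.

One always has $\chi_\lambda(d)\le d+1$, and the $d$-dimensional Hex
theorem~\cite{Gale} gives equality for $\lambda\ge d$. In their work on the
dimension growth of groups, Dranishnikov and Sapir~\cite{DS} raised the
question of whether $\chi_\lambda(d)$ grows like a positive power of $d$ for
some fixed $\lambda$. We show that it does not.

\begin{theorem}\label{thm:lattice}
For every fixed integer $\lambda\ge1$, we have
$\chi_\lambda(d)=O_\lambda\bigl((\log d)^{2\lambda+1}\bigr)$.
\end{theorem}

\subsection{Summary of the results}

Table~\ref{tab:results} compares the new lower bounds for tight paths
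with~\eqref{eq:old}. Our results do not determine the asymptotics when
$r=O(\log^2t)$, and we return to this range in
Section~\ref{sec:conclusion}.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
\textbf{Range}&\textbf{Matching bound}&\textbf{New lower bound}&\textbf{Upper bound}\\
\midrule
$t$ fixed, $r\to\infty$&$1+(r-1)/t$&$r-2t^2$&$r$\\
$r/\log^2t\to\infty$&$1+(r-1)/t$&$r-9\sqrt r\log_2t$&$r$\\
$r\ge1600$ fixed, $t$ large&$1+(r-1)/t$&$1+2^{\Omega(\sqrt r)}/t$&$r$\\
\bottomrule
\end{tabular}
\vspace{0.2cm}
\caption{\footnotesize Asymptotic bounds on $R_r(P^{(t)}_\ell)/\ell$.}
\label{tab:results}
\end{table}

\subsection{Organization}

Section~\ref{sec:overview} describes the ideas behind the construction.
Theorem~\ref{thm:anchored} is proved in Section~\ref{sec:anchored}, and
Theorems~\ref{thm:main},~\ref{thm:paths} and~\ref{thm:fixed-r} are deduced in
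Section~\ref{sec:applications}. Section~\ref{sec:lattice} treats the lattice
problem, and Section~\ref{sec:conclusion} lists open questions.

\section{Proof overview}\label{sec:overview}

We assign to every edge an \emph{anchor}, which is one of the parts that it
meets. We then colour the edges so that adjacent edges with different anchors
receive different colours. The aim is to use only about one colour for every
$t$ parts.

\subsection{A walk and its peaks}

Arrange the parts in $Jt$ cells along a line. An edge defines a walk which
falls by $1$ at each cell and rises by $J$ at each of the $t$ vertices of the
edge. As in the cycle lemma of Dvoretzky and Motzkin~\cite{DM}, the walk
returns to zero, and so every cell at which it is maximal is occupied. Such a
cell is a natural choice of anchor.

Moving one vertex changes the maximum by at most $J$. Hence $J+1$ colours
suffice to keep the maximum constant on monochromatic components, which is
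the required ratio of colours to cells. The difficulty is that the maximum
may be attained many times. The anchor can then move from one peak to another
while the maximum stays the same.

\subsection{A dyadic correction}

We add to the height at each cell a small multiple of the heights at the
right ends of the dyadic intervals containing it. This costs about $\log_2t$
further colours, and all peaks remain occupied. The benefit is that moving a
vertex to the right now also lowers the cells to its left, back to the start
of a dyadic interval. If the maximum is unchanged and the last peak is lost,
then the lost peaks are exactly those in one dyadic interval containing the
last peak. There are only about $\log_2t$ such intervals.

\subsection{Separating the remaining ties}

In this situation the new list of peaks is a prefix of the old one. We can
therefore colour the lists greedily in order of length, with each list
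avoiding about $\log_2t$ colours. On its own, this would multiply the number
of colours by $\log_2 t$. To avoid that loss we put $m$ parts in each cell.
Naming a part within a cell takes $m$ colours anyway, and the greedy
colouring needs only $O(\log t)$ more. In total, $(J+O(\log t))(m+O(\log t))$
colours handle $tJm$ parts, and we take $J$ and $m$ close to $\sqrt r$.

\section{Construction of anchored colourings}\label{sec:anchored}

Parts of a partition are allowed to be empty. We use the following criterion,
which is immediate from the definition of a tight component.

\begin{observation}\label{obs:anchor}
Suppose that every edge $e$ is assigned a part $\alpha(e)$ which meets $e$,
and that $\alpha(e)=\alpha(e')$ whenever $e$ and $e'$ are adjacent and have
the same colour. Then the colouring is anchored.
\end{observation}

\begin{proposition}\label{prop:dyadic}
Let $t\ge2$ and $J,m\ge1$ be integers, and put $h=\lceil\log_2t\rceil$. Every
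partition of $V(K_n^{(t)})$ into $tJm$ parts admits an anchored colouring
with at most $(J+h+1)(m+2h)$ colours.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Preliminaries: cells and dyadic intervals}

Denote the parts by $V_{v,y}$, where $v\in[Jt]$ and $y\in[m]$. We call the
elements of $[Jt]$ \emph{cells}, and say that the vertices of $V_{v,y}$ lie in
cell $v$.

For $0\le j\le h$, the \emph{intervals of level $j$} are the non-empty sets
of the form
\[
\bigl(iJ2^j,\,(i+1)J2^j\bigr]\cap[Jt],\qquad i\in\mathbb Z_{\ge0}.
\]
They partition $[Jt]$. Each interval of level $j\ge1$ is a union of at most
two intervals of level $j-1$, and the only interval of level $h$ is $[Jt]$.
Write $I_j(v)$ for the interval of level $j$ containing $v$, and $R_j(v)$ for
its largest element. Note that $R_j(v)$ is divisible by $J$.

\subsection{Step I: The potential and its peaks}

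For an edge $e$ and $0\le v\le Jt$, let $N_e(v)$ be the number of vertices of
$e$ in cells $1,\ldots,v$, and put
\[
W_e(v):=JN_e(v)-v .
\]
Thus $W_e(0)=W_e(Jt)=0$. For $v\in[Jt]$, define the \emph{potential}
\[
Y_e(v):=W_e(v)+\frac1J\sum_{j=0}^{h-1}W_e\bigl(R_j(v)\bigr).
\]
This is an integer, because $J$ divides each $R_j(v)$. Let
$M(e):=\max_{v\in[Jt]}Y_e(v)$, and let $P(e)$ be the set of cells attaining
this maximum. We call these cells the \emph{peaks} of $e$, and write
$p(e):=\max P(e)$ for the last peak.

\begin{lemma}\label{lem:peaks}
Every peak of $e$ contains a vertex of $e$. Every interval of level $0$
contains at most one peak of $e$.
\end{lemma}

\begin{proof}
We omit the subscript $e$. Let $v$ be a peak. We first show that
\begin{equation}\label{eq:dominates}
W(v)\ge W\bigl(R_j(v)\bigr)\qquad(0\le j\le h).
\end{equation}
Choose $i\in\{0,\ldots,h\}$ to maximize $W(R_i(v))$, and put $z=R_i(v)$. Then
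$R_j(z)=z$ for $j\le i$, and $R_j(z)=R_j(v)$ for $j\ge i$. Hence
$W(R_j(z))\ge W(R_j(v))$ for every $j$, and so
\[
0\ge Y(z)-Y(v)\ge W(z)-W(v).
\]
This proves~\eqref{eq:dominates}. Taking $j=h$ gives $W(v)\ge0$.

Suppose that cell $v$ contains no vertex of $e$. Then $W(v-1)=W(v)+1\ge1$,
and in particular $v\ge2$. For every $j$, the cell $R_j(v-1)$ is either
$R_j(v)$ or $v-1$. By~\eqref{eq:dominates}, we have
$W(R_j(v-1))\ge W(R_j(v))$ in both cases. Therefore $Y(v-1)>Y(v)$, a
contradiction.

Finally, on an interval of level $0$ the sum in the definition of $Y$ is
constant, while $W(v)\equiv-v\pmod J$. The values of $Y$ on the $J$ cells of
the interval are thus distinct.
\end{proof}

The next lemma describes the effect of exchanging one vertex.

\begin{lemma}\label{lem:exchange}
Let $e=S\cup\{x\}$ and $e'=S\cup\{x'\}$ be adjacent edges, where $x$ and $x'$
lie in cells $a$ and $a'$ with $a\le a'$. Then
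\[
0\le M(e)-M(e')\le J+h .
\]
If $M(e)=M(e')$, then one of the following holds.
\begin{enumerate}
\item[(i)] $a=a'$ and $P(e')=P(e)$.
\item[(ii)] $a<a'$ and $p(e')=p(e)\ne a$.
\item[(iii)] For some $0\le i<h$, the interval $I=I_i(p(e))$ contains both
$a$ and $a'$, and $P(e')=P(e)\setminus I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W_e(v)-W_{e'}(v)=J\cdot\one[a\le v<a']$, and hence
\begin{equation}\label{eq:difference}
Y_e(v)-Y_{e'}(v)=J\cdot\one[a\le v<a']
+\bigl|\{0\le j<h:\ a\le R_j(v)<a'\}\bigr| .
\end{equation}
The right-hand side lies between $0$ and $J+h$, which proves the first
assertion. If $a=a'$, then the potentials coincide and (i) holds.

Assume that $a<a'$ and $M(e)=M(e')$. Let $D$ be the set of cells at
which~\eqref{eq:difference} is positive. Then $a\in D$ and
$P(e')=P(e)\setminus D$. If $p(e)\notin D$, then (ii) holds. So assume that
$p(e)\in D$. Let $i$ be the least level with $I_i(a)=I_i(a')$, and call this
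interval $I$. We claim that
\begin{equation}\label{eq:sandwich}
P(e)\cap I\subseteq D\subseteq I .
\end{equation}

If $i=0$, then $[a,a')$ contains no multiple of $J$, so $D=[a,a')\subseteq I$.
By Lemma~\ref{lem:peaks}, the only peak of $e$ in $I$ is $p(e)$, and
\eqref{eq:sandwich} follows.

If $i\ge1$, then $I$ consists of $I_{i-1}(a)$ followed by $I_{i-1}(a')$. We
check that $D=\{v\in I:v<a'\}$.
\begin{itemize}
\item If $v\in I_{i-1}(a)$, then $a\le R_{i-1}(v)<a'$, so $v\in D$.
\item If $v\in I_{i-1}(a')$ and $v<a'$, then $a\le v<a'$, so $v\in D$.
\item If $v\ge a'$, then $R_j(v)\ge a'$ for all $j$, so $v\notin D$.
\item If $v<\min I$, then each $I_j(v)$ either lies entirely to the left of
$I$ or contains $I$. Thus $R_j(v)<a$ or $R_j(v)\ge a'$, so $v\notin D$.
\end{itemize}
Since $p(e)\in D$, every peak of $e$ is smaller than $a'$. This again
gives~\eqref{eq:sandwich}.

By~\eqref{eq:sandwich}, we have $P(e')=P(e)\setminus I$ and $I=I_i(p(e))$. As
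$P(e')$ is non-empty, $I\ne[Jt]$, and so $i<h$. Hence (iii) holds.
\end{proof}

\subsection{Step II: Colouring the lists of peaks}

A \emph{word} is a non-empty sequence of triples
$(v,y,\pi)\in[Jt]\times[m]\times\{0,1\}$ whose first entries strictly
increase. Let $w$ be a word with last triple $(p,y,\pi)$. A \emph{truncation}
of $w$ is a non-empty word obtained by choosing $0\le j<h$ and deleting all
triples whose first entry lies in $I_j(p)$. There are at most $h$
truncations, and each is a proper prefix of $w$.

Let $\Sigma_0$ and $\Sigma_1$ be sets of size $h$, disjoint from each other
and from $[m]$.

\begin{lemma}\label{lem:words}
There is a map $g$ from words to $[m]\cup\Sigma_0\cup\Sigma_1$ such that the
following hold for every word $w$ with last triple $(p,y,\pi)$.
\begin{enumerate}
\item[(G1)] $g(w)\ne g(w')$ for every truncation $w'$ of $w$.
\item[(G2)] $g(w)\in\{y\}\cup\Sigma_\pi$.
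\item[(G3)] If $w'$ is obtained from $w$ by changing only the entry $y$ of
the last triple, then $g(w')\ne g(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $g$ by induction on the length of the word. Let $F$ be the set of
values of $g$ on the truncations of $w$. Then $|F|\le h$, and $F$ does not
depend on $y$. Moreover,
\[
|\Sigma_\pi\setminus F|\ge h-|F\setminus[m]|\ge|F\cap[m]| .
\]
Fix an injection $\iota:F\cap[m]\to\Sigma_\pi\setminus F$ depending only on
$F$ and $\pi$. Put $g(w)=y$ if $y\notin F$, and $g(w)=\iota(y)$ otherwise.
Then $g(w)\notin F$, which is (G1), and (G2) is clear. When all other entries
are fixed, the map $y\mapsto g(w)$ is injective, which is (G3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
For an edge $e$ and a peak $v\in P(e)$, let $y_e(v)$ be the least $y$ such
that $e$ meets $V_{v,y}$. This exists by Lemma~\ref{lem:peaks}. Let
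$\pi_e(v)\in\{0,1\}$ be the parity of the number of vertices of $e$ in cell
$v$. Let $w(e)$ be the word formed by the triples $(v,y_e(v),\pi_e(v))$ with
$v\in P(e)$. Define the colour and the anchor of $e$ by
\[
\psi(e):=\bigl(M(e)\bmod(J+h+1),\ g(w(e))\bigr),
\qquad
\alpha(e):=V_{p(e),\,y_e(p(e))}.
\]
This uses at most $(J+h+1)(m+2h)$ colours, and $\alpha(e)$ meets $e$.

Let $e,e'$ be adjacent edges with $\psi(e)=\psi(e')$, labelled as in
Lemma~\ref{lem:exchange}. By Observation~\ref{obs:anchor}, it suffices to
show that $\alpha(e)=\alpha(e')$. The first coordinate of $\psi$ and
Lemma~\ref{lem:exchange} give $M(e)=M(e')$, so one of the three cases of that
lemma applies. Note that $e$ and $e'$ have the same vertices in every cell
other than $a$ and $a'$.

In case (i), we have $p(e')=p(e)$. If $a\ne p(e)$, then the anchors agree. If
$a=p(e)$, then $w(e)$ and $w(e')$ can differ only in the middle entry of the
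last triple. By (G3) they are equal, so the anchors agree.

In case (ii), put $p=p(e)=p(e')$. If $a'\ne p$, then the anchors agree. If
$a'=p$, then $e'$ has exactly one more vertex in cell $p$ than $e$, so
$\pi_e(p)\ne\pi_{e'}(p)$. By (G2), the common value $g(w(e))=g(w(e'))$ then
lies in $[m]$ and equals both $y_e(p)$ and $y_{e'}(p)$. Again the anchors
agree.

In case (iii), the word $w(e')$ is a truncation of $w(e)$, because
$a,a'\in I$. This contradicts (G1), so the case does not occur.
\end{proof}

\subsection{Fixed uniformity}

When $r$ is much larger than $t$, a simpler construction loses fewer colours.
It is based on the folklore strategy by which $t$ players, wearing hats of
$t$ colours, ensure that one of them guesses correctly.

\begin{proposition}\label{prop:hats}
Let $t\ge2$ and $m\ge1$. Every partition of $V(K_n^{(t)})$ into $tm$ parts
admits an anchored colouring with at most $m+2t^2$ colours.
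\end{proposition}

\begin{proof}
Denote the parts by $V_{\rho,\beta}$, where $\rho\in[m]$ and
$\beta\in\mathbb Z_t$. For $x\in V_{\rho,\beta}$ put $\rho(x)=\rho$ and
$\beta(x)=\beta$, and for a vertex set $S$ put $\rho(S)=\{\rho(x):x\in S\}$.
We distinguish two kinds of edges and colour them from disjoint palettes.

Suppose first that $|\rho(e)|=t$. List the vertices of $e$ as
$x_0,\ldots,x_{t-1}$ in increasing order of $\rho$, and let
$j\in\{0,\ldots,t-1\}$ be congruent to $\sum_{x\in e}\beta(x)$ modulo $t$.
Give $e$ the colour $\rho(x_j)$, and let its anchor be the part containing
$x_j$.

Let $e=S\cup\{x\}$ and $e'=S\cup\{x'\}$ be adjacent edges of this kind with
the same colour $c$. If $c\in\rho(S)$, then both anchors contain the unique
vertex of $S$ with $\rho$-value $c$. Otherwise the selected vertices are $x$
and $x'$, and $\rho(x)=\rho(x')=c$. They occupy the same position in the two
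lists, so the two sums are congruent and $\beta(x)=\beta(x')$. In both cases
the anchors agree.

Suppose next that $|\rho(e)|<t$. Let $\rho^*$ be the least value that $\rho$
takes at least twice on $e$. Choose $\beta^*$ such that $e$ meets
$V_{\rho^*,\beta^*}$, and take this part as the anchor. Give $e$ the colour
\[
\bigl(|\rho(e)|\bmod2,\ \ |\rho(e)\cap[\rho^*]|,\ \ \beta^*\bigr).
\]
There are at most $2t^2$ such colours.

Let $e,e'\supset S$ be adjacent edges of this kind with the same colour. By
parity, either $\rho(e)=\rho(e')=\rho(S)$, or both added vertices have
$\rho$-values outside $\rho(S)$. In the first case, the second coordinate of
the colour determines $\rho^*$. In the second, both edges have the same
repeated values as $S$, and hence the same $\rho^*$. Since $\beta^*$ is part
of the colour, the anchors agree. Observation~\ref{obs:anchor} completes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anchored}}

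\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
We may add empty parts freely. If $2t^2\le9\sqrt r\log_2t$, then $q=r-2t^2$,
and we apply Proposition~\ref{prop:hats} with $m=q$.

Otherwise $q=\lceil r-9\sqrt r\log_2t\rceil$. Put $h=\lceil\log_2t\rceil$.
Since $q\ge1$ and $t\ge2$, we have $\sqrt r>9\log_2t\ge3h+3$. Set
\[
k=\lfloor\sqrt r\rfloor,\qquad J=k-h-1,\qquad m=k-2h .
\]
Then $J,m\ge1$ and $(J+h+1)(m+2h)=k^2\le r$. Moreover,
\[
Jm\ge k^2-(3h+1)k\ge r-(3h+3)\sqrt r\ge r-9\sqrt r\log_2t .
\]
As $Jm$ is an integer, $Jm\ge q$, and Proposition~\ref{prop:dyadic} applies.
\end{proof}

\section{Connected matchings, tight paths and tight cycles}
\label{sec:applications}

\subsection{Proof of the connected AFL theorem}

For a $t$-graph $\mathcal F$, let $\nu(\mathcal F)$ be its matching number.
Its \emph{shadow} $\partial\mathcal F$ is the family of $(t-1)$-sets
contained in its edges.

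\begin{theorem}[Frankl~\cite{Frankl}]\label{thm:Frankl}
Every $t$-graph $\mathcal F$ satisfies
$|\mathcal F|\le\nu(\mathcal F)\,|\partial\mathcal F|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, apply Theorem~\ref{thm:anchored} to a partition into
$qt$ parts of size at most $\lceil n/(qt)\rceil$. The edges of a matching in
a monochromatic tight component contain distinct vertices of a single part.

For the lower bound, consider an $r$-edge-colouring in which every
monochromatic tight component has matching number at most $\nu$. Distinct
tight components of one colour have disjoint shadows. Summing
Theorem~\ref{thm:Frankl} over all components gives
\[
\binom nt\le r\nu\binom n{t-1},
\]
and hence $\nu\ge(n-t+1)/(rt)$.

Finally, $q(r,t)=(1-o(1))r$ when $r/\log^2t\to\infty$, which gives the
asymptotic statement.
\end{proof}

\subsection{Ramsey numbers}

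We use the following theorem.

\begin{theorem}[Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}]
\label{thm:ABCM}
Let $t\ge3$ and $\delta>0$, and let $n$ be sufficiently large. For every
$\gamma\in[0,1]$, every $t$-graph with $n$ vertices and at least
$(\gamma+\delta)\binom nt$ edges contains a tight cycle of each length
$\ell\le\gamma n$ divisible by $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Some colour has at least $\frac1r\binom nt$ edges. Theorem~\ref{thm:ABCM}
therefore gives $R_r(C^{(t)}_\ell)\le(r+o(1))\ell$ when $t\mid\ell$. The
upper bound for paths follows by rounding $\ell$ up to a multiple of $t$.

For the lower bound, we may assume that $q=q(r,t)\ge1$ and $\ell\ge2t$. Apply
Theorem~\ref{thm:anchored} to $qt$ parts of size $\lfloor\ell/t\rfloor-1$. A
monochromatic copy of $P^{(t)}_\ell$ would contain $\lfloor\ell/t\rfloor$
disjoint edges in one tight component, and these cannot all meet the same
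part. Hence
\[
R_r(C^{(t)}_\ell)\ge R_r(P^{(t)}_\ell)
>qt\bigl(\lfloor\ell/t\rfloor-1\bigr)>q(\ell-2t).\qedhere
\]
\end{proof}

The same colouring shows that $R_r(H)>qt(\tau(H)-1)$ for every $t$-graph $H$
with a single tight component, where $\tau(H)$ is the vertex-cover number.

\subsection{A fixed number of colours}\label{sec:fixed-r}

\begin{proof}[Proof of Theorem~\ref{thm:fixed-r}]
Since $r\ge1600$, we have $2\le u\le t$ and
\[
q:=q(r-1,u)\ge r-1-\frac{9r}{40}\ge\frac{3r}4+1 .
\]
Put $\nu=\lfloor\ell/t\rfloor-1$. Take disjoint sets $A$ and $B$, where $A$
is linearly ordered and divided into $qu$ parts of size $\nu$, and
$|B|=(t-u+1)\nu$. By Theorem~\ref{thm:anchored}, the complete $u$-graph on
$A$ has an $(r-1)$-edge-colouring $\psi$ anchored to these parts.

Consider a $t$-set $e\subseteq A\cup B$. If $|e\cap A|\ge u$, let $U(e)$
consist of the first $u$ vertices of $e\cap A$, and give $e$ the colour
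$\psi(U(e))$. Otherwise give $e$ the colour $r$.

Every edge of colour $r$ has at least $t-u+1$ vertices in $B$, so this colour
has matching number at most $\nu$. Now let $e,e'$ be adjacent edges of the
same colour other than $r$. Both $U(e)$ and $U(e')$ contain the first $u-1$
vertices of $e\cap e'\cap A$, so they are equal or adjacent. Thus $U$ maps
each tight component of such a colour into a monochromatic tight component of
$\psi$. All edges of the component therefore meet one part of size $\nu$.

Hence there is no monochromatic $P^{(t)}_\ell$. The number of vertices is
\[
(qu+t-u+1)\nu\ge\Bigl(t+\frac{3ru}4\Bigr)\nu
=\Bigl(1+\frac{3ru}{4t}-o(1)\Bigr)\ell .\qedhere
\]
\end{proof}

The counting argument of~\cite[Lemma~4.1]{LTWY} shows that a strip colouring
needs many parts to be this good. Consider an $s$-strip colouring of
$K_n^{(t)}$ with parts $U_1,\ldots,U_s$, and suppose that
$\nu=\lfloor n/(t+s-1)\rfloor\ge1$. Then
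\[
\sum_{j=1}^s\lfloor|U_j|/\nu\rfloor>n/\nu-s\ge t-1,
\]
so there are integers $a_j\ge0$ with $\sum_ja_j=t$ and $a_j\nu\le|U_j|$.
Repeating $\nu$ times a pattern with $a_j$ vertices from each $U_j$ gives a
monochromatic tight path on $t\nu$ vertices. Thus $s$-strip colourings cannot
give a coefficient larger than $1+(s-1)/t$. To reach the coefficient in
Theorem~\ref{thm:fixed-r}, one needs $s>3ru/4$.

\section{Bounded clusters in the lattice}\label{sec:lattice}

We start from the standard cover of $\mathbb Z^d$ by $d+1$ families of
well-separated bounded sets. We select a family at each point by binary
search, so that only a few families are selected near any given point. The
thresholds in the search are staggered, an idea used in a similar way for
Sperner labellings by Mirzakhani and Vondr\'ak~\cite{MV}. We then reduce the
number of colours by Linial's method~\cite{Linial}, which uses the cover-free
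families of Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}.

\begin{lemma}[\cite{EFF,Linial}]\label{lem:coverfree}
For all integers $\Delta\ge1$ and $s\ge2$, there are $s$ non-empty subsets of
a ground set of size $O(\Delta^2\log s)$ such that none of them is contained
in a union of at most $\Delta$ of the others.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Put $L=2\lambda(d+1)$. For $x\in\mathbb Z^d$, let $u_i(x)$ be the distance
from $x_i$ to $L\mathbb Z$. For $0\le j\le d+1$, define
\[
b_j(x):=\one\bigl[\,|\{i\in[d]:u_i(x)<\lambda j\}|\ge j\,\bigr].
\]
Then $b_0(x)=1$ and $b_{d+1}(x)=0$. Run binary search on these bits,
maintaining an interval whose left end has bit $1$ and whose right end has
bit $0$. After at most $k=\lceil\log_2(d+1)\rceil$ queries to distinct bits,
the search returns an index $j=j(x)\in\{0,\ldots,d\}$ with $b_j(x)=1$ and
$b_{j+1}(x)=0$.

We first show that walks on which $j(x)$ is constant are bounded. If
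$j(x)=j$, then at least $j$ of the numbers $u_i(x)$ are smaller than
$\lambda j$, and at most $j$ of them are smaller than $\lambda(j+1)$. So none
lies in $[\lambda j,\lambda(j+1))$. Since $\lambda(j+1)\le L/2$, no
coordinate of $x$ lies in $L\mathbb Z+[\lambda j,\lambda(j+1))$. A step of
length at most $\lambda$ cannot jump over $\lambda$ consecutive integers.
Hence, along a walk with such steps on which $j(x)$ is constant, every
coordinate stays in an interval of length less than $L$.

We next show that few indices occur near any point. A unit step changes one
number $u_i$ by at most $1$, so it changes at most one bit $b_j$. If
$\|x-x'\|_1\le\lambda$, then the bits of $x$ and $x'$ differ in at most
$\lambda$ places. Given $x$, the search for $x'$ is determined by the set of
times at which the queried bit differs from the same bit of $x$. Therefore
the set
\[
\Lambda(x):=\{j(x'):\|x-x'\|_1\le\lambda\}
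\]
has size at most $\sum_{i\le\lambda}\binom ki\le(k+1)^\lambda=:\Delta$.

Take sets $H_0,\ldots,H_d$ from Lemma~\ref{lem:coverfree}, and colour $x$ by
an element of
\[
H_{j(x)}\setminus\bigcup_{j\in\Lambda(x)\setminus\{j(x)\}}H_j .
\]
If $x$ and $x'$ have the same colour and $\|x-x'\|_1\le\lambda$, then
$j(x)=j(x')$. All monochromatic components thus have $\ell_1$-diameter less
than $dL$. The number of colours is
$O(\Delta^2\log(d+1))=O_\lambda((\log d)^{2\lambda+1})$.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:conclusion}

With two colours, the Ramsey numbers of long tight paths agree asymptotically
with those of matchings. We have shown that with $\omega(\log^2t)$ colours
they are instead governed by the density of a single colour. Several
questions about the transition remain open.

\subsection{Few colours and large uniformity}

For fixed large $r$ and $t\to\infty$, the coefficient lies between
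$1+2^{\Omega(\sqrt r)}/t$ and $r$. We have not been able to decide whether
the number of colours in our constructions really has to grow.

\begin{problem}
For every fixed $r$, does $\limsup_{\ell\to\infty}R_r(P^{(t)}_\ell)/\ell$
tend to $1$ as $t\to\infty$? Does $\chi_2(d)$ tend to infinity with $d$?
\end{problem}

\subsection{The second-order term}

For graphs with $r\ge4$ colours, the coefficient falls short of $r$ by an
amount between $\frac12$ and $1$. For $t\ge3$, we know only that the
shortfall is at most $\min\{2t^2,9\sqrt r\log_2t\}$.

\begin{problem}
Is $R_r(P^{(t)}_\ell)\ge\bigl(r-O(\log t)\bigr)\ell$ for all $r$ and $t$ and
all sufficiently large $\ell$?
\end{problem}

\subsection{Weaker notions of connectivity}

Call two edges adjacent if they share at least $t-j$ vertices. The case $j=1$
is Theorem~\ref{thm:main}, and the case $j=t$ is Theorem~\ref{thm:AFL}. Our
proof relies on the fact that exchanging one vertex moves all potentials in
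the same direction, and this fails for $j\ge2$.

\begin{problem}
For fixed $j\ge2$ and large $r$ and $t$, determine asymptotically the size of
the largest monochromatic matching that can be guaranteed inside one
component.
\end{problem}

\end{document}
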